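\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}'}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\QED}{\hfill $\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Zero Divisor Problem for Amenable Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological version of Kaplansky's zero divisor conjecture says that
$C_c(G)$ has no zero divisors if the locally compact group $G$ has no nontrivial
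compact subgroup. We prove that for amenable groups it is equivalent to the
classical conjecture over $\CC$ for discrete amenable groups. More precisely, if
$G$ is amenable without nontrivial compact subgroups, and the group ring
$\CC[G/G_0]$ is a domain, then the convolution algebra of compactly supported
distributions on $G$ embeds in a division ring. This settles the problem for all
solvable locally compact groups, connected or not, and for all amenable groups
with elementary amenable group of components.

We attach to each distribution a homogeneous principal symbol in a graded
algebra. The main step is an integrality theorem for the multiplicities of left
ideals in this algebra.
\end{abstract}

\section{Introduction}

A group ring has zero divisors as soon as the group has torsion, and Kaplansky's
conjecture says that there is no other cause. For a locally compact group $G$ the
role of the group ring is played by the convolution algebra $C_c(G)$ of complex
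valued continuous functions with compact support, or by the algebra $M_c(G)$ of
compactly supported measures. Torsion is replaced by compact subgroups. If $K$ is
a compact subgroup with Haar measure $m_K$, and $e\ne k\in K$, then
\begin{equation}\label{eq:compact}
 (\delta_k-\delta_e)\ast m_K=0 .
\end{equation}
Call $G$ {\em compact-free} if its only compact subgroup is trivial. The zero
divisor problem asks whether $C_c(G)$ is a domain for every compact-free group.

For $G=\RR$ this follows from Titchmarsh's convolution theorem. Weiss [We] solved
the problem for all abelian locally compact groups. Garncarek [Ga], who regards
the question as a topological version of Kaplansky's conjecture, solved it for
connected, simply connected, supersolvable Lie groups. For discrete groups,
Kropholler, Linnell and Moody [KLM] solved it in the elementary amenable case.

In this paper we reduce the problem, for all amenable groups, to its discrete
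case. Let $G$ be amenable and compact-free. Then $G$ is a Lie group, its group of
components $\Gamma=G/G_0$ is torsion-free, and $C_c(G)$ and $M_c(G)$ lie in the
algebra $\EE(G)$ of compactly supported distributions. We prove that
\[ \CC[\Gamma]\ \mbox{is a domain}\quad\Longrightarrow\quad
   \EE(G)\ \mbox{embeds in a division ring}. \]
The extension need not split, and no condition is placed on the action of
$\Gamma$. Together with [KLM], this extends the theorem of Weiss from abelian to
solvable locally compact groups.

\vskip 6pt

The main difficulty lies in the group of components. The algebra $\EE(G)$ is a
crossed product of $\EE(G_0)$ by $\Gamma$. Suppose one knows that $\EE(G_0)$ is a
domain. If $\Gamma$ has unique products, then so is $\EE(G)$, but even
torsion-free virtually abelian groups can fail to have unique products [Pr]. The
theorem of [KLM] covers crossed products, but it needs a division ring of
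coefficients and an elementary amenable group. Our hypothesis concerns only the
untwisted ring $\CC[\Gamma]$.

We proceed in two steps. First we replace a distribution by its lowest
nonvanishing moments along a nilpotent normal subgroup. They form a homogeneous
element of a graded algebra $B$, which we call the principal symbol. The cocycle
of the extension disappears at this level, and only a finite dimensional
representation remains. This is a continuous form of the filtration by powers of
the augmentation ideal, used for discrete groups by Jennings [Je] and Quillen
[Qu].

If the representation were triangular, a comparison of leading monomials would
finish the proof. In general it is triangular only on a subgroup of some finite
index $h$. In the second step we use this subgroup to define the multiplicity of a
graded left ideal of $B$. For a nonzero ideal it is one of the numbers
$1/h,2/h,\ldots,1$. We show that it is an integer, and this excludes zero
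divisors. The principle that an integer valued rank forces a ring to be a domain
is familiar from the work of Farkas and Snider on polycyclic group rings [FS], and
from [KLM]. There integrality comes from $K$-theory. Here it comes from a Hilbert
series, and the rings need not be Noetherian.

We do not settle the problem in full. Kaplansky's conjecture for general discrete
amenable groups enters as a hypothesis, and groups with nonamenable identity
component are not treated.

\vskip 6pt

Sections \ref{sec:groups} and \ref{sec:ranks} collect standard facts, and section
\ref{sec:symbols} constructs the principal symbol. The main theorem and its
consequences are in section \ref{sec:main}. Its proof occupies the last two
sections.

\section{Compact-free groups}\label{sec:groups}

A Lie group may have any number of components. `Simply connected' includes
`connected', and a vector group may be trivial. A domain is a nonzero ring without
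zero divisors, not necessarily commutative.

\begin{proposition}\label{prop:structure}
Let $G$ be an amenable, compact-free, locally compact group. Then $G$ is a Lie
group, $G_0$ is simply connected and solvable, and $\Gamma=G/G_0$ is a
torsion-free discrete amenable group. The subgroup $N=[G_0,G_0]$ is closed and
normal in $G$, simply connected and nilpotent, and $G_0/N$ is a vector group.
\end{proposition}
{\bf Proof.}
A subgroup inside a compact neighborhood of $e$ has compact closure, so it is
trivial. A locally compact group without small subgroups is a Lie group, by the
theorem of Gleason and Yamabe [MZ]. Both $G_0$ and $\Gamma$ are amenable. The
quotient of a connected amenable Lie group by its radical is compact ([Pa],
Chapter 3). By Weyl's theorem a Levi subgroup of $G_0$ is then compact, hence
trivial. So $G_0$ is solvable.

A Lie group with finitely many components is diffeomorphic to the product of a
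maximal compact subgroup and a Euclidean space ([Ho], Chapter XV). Thus the
preimage in $G$ of any finite subgroup of $\Gamma$ is contractible. This shows
that $G_0$ is simply connected and that $\Gamma$ is torsion-free.

The derived algebra of a solvable Lie algebra is nilpotent. A normal analytic
subgroup of a simply connected solvable Lie group is closed and simply connected,
with simply connected quotient ([Ho], Chapter XII). Finally, $N$ is characteristic
in $G_0$.
\QED

\vskip 6pt

For any locally compact group, $C_c(G)$ is a domain if and only if $M_c(G)$ is.
Indeed, suppose $\mu\ast\mu'=0$ with $\mu,\mu'\ne0$. Using an approximate identity
we find $\phi,\psi\in C_c(G)$ such that $\phi\ast\mu$ and $\mu'\ast\psi$ are
nonzero. These functions lie in $C_c(G)$ and their product is zero. The converse
holds because $C_c(G)\subseteq M_c(G)$.

\section{Principal symbols along a nilpotent subgroup}\label{sec:symbols}

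In this section $G$ is any Lie group, and $N$ is a closed normal subgroup that is
simply connected and nilpotent. We write
\[ Q=G/N,\qquad R=\EE(Q). \]
Let $\Ln=\Ln^{(1)}\supseteq\Ln^{(2)}\supseteq\cdots$ be the lower central series
of the Lie algebra of $N$, and form the graded Lie algebra
\[ \Lm=\bigoplus_{d\ge1}\Lm_d,\qquad
   \Lm_d=(\Ln^{(d)}/\Ln^{(d+1)})\otimes\CC . \]
Its enveloping algebra $U=\bigoplus_{j\ge0}U_j$ is graded, and each $U_j$ has
finite dimension. The adjoint action of $N$ on $\Lm$ is trivial. So the adjoint
action of $G$ induces a smooth action $\rho$ of $Q$ on $\Lm$, and on $U$, by graded
automorphisms.

The {\em symbol algebra} is
\[ B=\bigoplus_{j\ge0}B_j,\qquad B_j=U_j\otimes R . \]
We write $a\,r$ for $a\otimes r$, and regard it as a $U$-valued distribution on
$Q$. The product is convolution twisted by $\rho$,
\[ \ang{(a\,r)(a'\,r'),\phi}
   =\ang{r(q)\otimes r'(q'),\ \phi(qq')\;a\cdot\rho(q)a'},
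   \qquad \phi\in C^\infty(Q). \]
This makes $B$ an associative graded algebra with $B_0=R$.

Choose a basis $X_1,\ldots,X_m$ of $\Ln$ and weights $d_1\le\cdots\le d_m$ such
that $\Ln^{(d)}$ is spanned by the $X_i$ with $d_i\ge d$. For $\alpha\in\NN^m$,
where $\NN=\{0,1,2,\ldots\}$, put
\[ X^\alpha=X_1^{\alpha_1}\cdots X_m^{\alpha_m},\qquad
   |\alpha|=\sum d_i\alpha_i . \]
Let $I$ be the augmentation ideal of the enveloping algebra $U(\Ln_\CC)$. The
monomials $X^\alpha$ with $|\alpha|\ge j$ form a basis of $I^j$. They lie in $I^j$
because $X_i\in I^{d_i}$. They span it because a word of length at least $j$ has
weight at least $j$, and reordering a word does not lower its weight. By the
Poincar\'e--Birkhoff--Witt theorem the natural homomorphism
\[ U\longrightarrow\bigoplus_j I^j/I^{j+1} \]
is therefore an isomorphism. We write $\bar X^\alpha\in U_{|\alpha|}$ for the class
of $X^\alpha$.

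Since $N$ is contractible, $G\to Q$ has a smooth section $s$. The map
\[ (x,q)\longmapsto \exp(x_1X_1)\cdots\exp(x_mX_m)\,s(q) \]
is a diffeomorphism of $\RR^m\times Q$ onto $G$. In these coordinates we define the
{\em moments} $u_\alpha\in R$ of a distribution $u\in\EE(G)$ by
\[ \ang{u_\alpha,\phi}=\ang{u,\ x^\alpha\phi(q)/\alpha!} . \]
The functions $x^\alpha\phi(q)$ span a dense subspace of $C^\infty(G)$, so a
nonzero $u$ has a nonzero moment. Its {\em order} and its {\em principal symbol}
are
\[ \nu(u)=\min\{|\alpha|\,:\,u_\alpha\ne0\},\qquad
   \sigma(u)=\sum_{|\alpha|=\nu(u)}\bar X^\alpha u_\alpha . \]
Thus $\sigma(u)$ is a nonzero element of $B_{\nu(u)}$. We set $\nu(0)=\infty$.

\begin{proposition}\label{prop:symbol}
The spaces $F^j=\{u:\nu(u)\ge j\}$ form a multiplicative filtration of $\EE(G)$
with zero intersection, and the associated graded algebra is $B$. In particular,
if $B$ is a domain then so is $\EE(G)$, and in that case
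\[ \sigma(u\ast v)=\sigma(u)\sigma(v) \]
for all nonzero $u,v$.
\end{proposition}
{\bf Proof.}
We have seen that $\bigcap F^j=0$. For $r\in R$, the distribution
$\pm\partial_x^\alpha\delta_0\otimes r$ has $\alpha$-th moment $r$, and all its
other moments vanish. Hence
$u\mapsto\sum_{|\alpha|=j}\bar X^\alpha u_\alpha$ identifies $F^j/F^{j+1}$ with
$B_j$.

Let $u\in F^j$ and $v\in F^k$. We calculate in the finite dimensional algebra
$U(\Ln_\CC)/I^{j+k+1}$. As $N$ is simply connected, there is a homomorphism $\iota$
from $N$ to the units of this algebra with $\iota(\exp X)=e^X$. It satisfies
\[ \iota\bigl(\exp(x_1X_1)\cdots\exp(x_mX_m)\bigr)
   =\sum_\alpha\frac{x^\alpha}{\alpha!}X^\alpha,\qquad
   \iota(gng^{-1})=\Ad(g)\iota(n). \]
With $c(q,q')=s(q)s(q')s(qq')^{-1}\in N$, the group law reads
\[ n\,s(q)\cdot n's(q')=n\,\bigl(s(q)n's(q)^{-1}\bigr)\,c(q,q')\cdot s(qq') . \]
Apply $\iota$ to the $N$-component, multiply by $\phi(qq')$, and pair with
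$u\otimes v$. This gives
\[ \sum_\gamma X^\gamma\ang{(u\ast v)_\gamma,\phi}
  =\sum_{\alpha,\beta}\bigl\langle u_\alpha(q)\otimes v_\beta(q'),\
   \phi(qq')\,X^\alpha\cdot\Ad(s(q))X^\beta\cdot\iota(c(q,q'))\bigr\rangle . \]
Terms with $|\alpha|<j$ or $|\beta|<k$ vanish by assumption. Terms with
$|\alpha|+|\beta|>j+k$ vanish modulo $I^{j+k+1}$. In the remaining terms
$|\alpha|=j$ and $|\beta|=k$. There we may replace $\iota(c(q,q'))$ by $1$, and
$\Ad(s(q))X^\beta$ by its class $\rho(q)\bar X^\beta$ modulo $I^{k+1}$. So
$u\ast v\in F^{j+k}$, and its class in $B_{j+k}$ is the product of the classes of
$u$ and $v$.
\QED

\section{Ranks of modules}\label{sec:ranks}

A unital domain $R$ is {\em left Ore} if $Rr\cap Rr'\ne0$ for all nonzero $r,r'$.
It then has a division ring of left fractions $\Delta$, and the rank of a left
$R$-module $M$ is
\[ \rk_R M=\dim_\Delta(\Delta\otimes_RM). \]
The rank is the size of any maximal independent subset of $M$. It vanishes exactly
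on torsion modules, it is additive in short exact sequences, and it does not change
when the module structure is twisted by an automorphism of $R$.

The following argument is due to Tamari [Ta].

\begin{lemma}\label{lemma:ore}
Let $Q$ be a Lie group such that $Q_0$ is a vector group and $Q/Q_0$ is amenable.
If $\EE(Q)$ is a domain, then it is left Ore.
\end{lemma}
{\bf Proof.}
The Laplace transform embeds $A=\EE(Q_0)$ in a ring of entire functions, so $A$ is
a commutative domain. For a finite set $F\subseteq Q/Q_0$, the compactly supported
distributions that live on the components in $F$ form a free left $A$-module $A_F$
of rank $\#F$.

Let $r,r'\in A_E$ be nonzero. By amenability there is a finite set $F$ with
$\#(FE)<2\,\#F$. The $A$-linear map
\[ A_F\oplus A_F\to A_{FE},\qquad (y,y')\mapsto y\ast r-y'\ast r' \]
then has a nonzero element $(y,y')$ in its kernel. As $\EE(Q)$ is a domain,
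$y\ast r=y'\ast r'\ne0$.
\QED

\begin{lemma}\label{lemma:index}
Let $R^+\subseteq R$ be left Ore domains, with $R$ free of finite rank $h$ as a left
$R^+$-module. If $M$ is a left $R$-module of finite rank over $R^+$, then
\[ \rk_{R^+}M=h\cdot\rk_RM . \]
\end{lemma}
{\bf Proof.}
If $0\ne r\in R$ then $Rr\cong R$, so $\rk_{R^+}(R/Rr)=h-h=0$. It follows that every
torsion $R$-module is a torsion $R^+$-module. A maximal $R$-independent subset of
$M$ spans a free submodule with torsion quotient. The formula follows by
additivity.
\QED

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be an amenable, compact-free, locally compact group, and let
$\Gamma=G/G_0$. If $\CC[\Gamma]$ is a domain, then $\EE(G)$ embeds in a division
ring. In particular $\EE(G)$, $M_c(G)$ and $C_c(G)$ are domains.
\end{theorem}

We first draw some consequences.

\begin{corollary}\label{cor:equiv}
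The following statements are equivalent.
\begin{enumerate}
\item $\CC[\Gamma]$ is a domain for every torsion-free discrete amenable group
$\Gamma$.
\item $C_c(G)$ is a domain for every compact-free amenable locally compact group
$G$.
\end{enumerate}
\end{corollary}
{\bf Proof.}
The first statement is the discrete case of the second. The converse follows from
Proposition \ref{prop:structure} and Theorem \ref{thm:main}.
\QED

\vskip 6pt

By [KLM], the ring $\CC[\Gamma]$ is a domain for every torsion-free elementary
amenable group $\Gamma$. This gives an unconditional result.

\begin{corollary}\label{cor:solvable}
Let $G$ be an amenable locally compact group such that the abstract group $G/G_0$
is elementary amenable. For example, $G$ may be any virtually solvable locally
compact group. Then $C_c(G)$ is a domain if and only if $G$ is compact-free. In that
case the left translates of any nonzero compactly supported distribution on $G$ are
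linearly independent.
\end{corollary}
{\bf Proof.}
Sufficiency follows from Proposition \ref{prop:structure}, [KLM] and Theorem
\ref{thm:main}. Necessity follows from (\ref{eq:compact}) and the last paragraph of
section \ref{sec:groups}. A linear relation between left translates of $u$ is an
equation $\mu\ast u=0$ with $\mu$ finitely supported.
\QED

\vskip 6pt
\noindent{\bf Remark.}
Theorem \ref{thm:main} also yields some nonamenable cases. Suppose that $G$ has an
open normal subgroup $G'$ to which the theorem applies, and that $G/G'$ has unique
products. (This means that for any two nonempty finite subsets $E,E'$, some element
of $EE'$ has only one factorization.) Given nonzero $u,v\in\EE(G)$, let $E,E'$ be
the images of their supports in $G/G'$. On a uniquely factored coset, $u\ast v$
equals $\delta_g\ast u'\ast v'\ast\delta_{g'}$ with nonzero $u',v'\in\EE(G')$. So
$\EE(G)$ is a domain.

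\vskip 6pt
\noindent{\bf Example: semidirect products.}
Let $S$ be a simply connected solvable Lie group, and let a torsion-free discrete
amenable group $\Gamma$ act on $S$ by automorphisms. The group $G=S\rtimes\Gamma$ is
amenable and compact-free, and $\CC[\Gamma]\subseteq M_c(G)$. Hence $C_c(G)$ is a
domain if and only if $\CC[\Gamma]$ is one, whatever the action.

\vskip 6pt
\noindent{\bf Example: motion groups.}
Let $S=\CC\rtimes\RR$, with $t\cdot z=e^{it}z$, be the universal cover of the group
of orientation preserving motions of the plane. Take $N=\CC$. Then
$U=\CC[Z,\bar Z]$, with $\rho(t)Z=e^{it}Z$. In terms of the Laplace transform
$\hat r(\lambda)=\ang{r,e^{\lambda t}}$, the symbol algebra is an algebra of
difference operators,
\[ \hat r(\lambda)\,Z=Z\,\hat r(\lambda+i),\qquad
   \hat r(\lambda)\,\bar Z=\bar Z\,\hat r(\lambda-i). \]
Every finite group is a quotient of a torsion-free virtually abelian group [AK]. Let
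$\Gamma_1$ be such a group mapping onto the symmetric group on $k\ge3$ letters, and
let it permute the factors of $S^k$. Let $\Gamma_2$ be the torsion-free virtually
abelian group without unique products of [Pr], acting trivially. Corollary
\ref{cor:solvable} applies to
\[ G=S^k\rtimes(\Gamma_1\times\Gamma_2). \]
Here $G_0$ is not supersolvable, $G/G_0$ does not have unique products, and the
adjoint representation of $G$ cannot be made triangular over $\CC$.

\section{Leading coefficients}\label{sec:leading}

We return to the notation of section \ref{sec:symbols}. Until the end of Proposition
\ref{prop:domain} we make the following assumption.

\begin{itemize}
\item[(H)] $Q_0$ is a vector group, $Q/Q_0$ is amenable, and $R=\EE(Q)$ is a domain.
\end{itemize}

\begin{lemma}\label{lemma:flag}
There are an open subgroup $Q^+\subseteq Q$ of finite index, a basis
$Y_1,\ldots,Y_m$ of $\Lm$ with $Y_i\in\Lm_{d_i}$, and smooth characters
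$\chi_i\colon Q^+\to\CC^\times$, such that
\[ \rho(q)Y_i\in\chi_i(q)Y_i+{\rm span}\{Y_l\,:\,l>i\},\qquad q\in Q^+ . \]
\end{lemma}
{\bf Proof.}
As an abstract group, $Q$ has an abelian normal subgroup with amenable quotient. So
it is amenable in the discrete topology, and $\rho(Q)$ has no nonabelian free
subgroup. By the theorem of Tits [Ti], a subgroup of $GL_m(\CC)$ with this property
is virtually solvable. (In characteristic zero no finite generation is needed.) The
identity component $H^0$ of the Zariski closure of $\rho(Q)$ is therefore solvable.
By the Lie--Kolchin theorem it preserves a complete flag in each $\Lm_d$. The
subgroup $Q^+=\rho^{-1}(H^0)$ is closed and has finite index, so it is open.
\QED

\vskip 6pt

Put $h=[Q:Q^+]$ and $R^+=\EE(Q^+)$. Both $R$ and $R^+$ are left Ore domains, by
Lemma \ref{lemma:ore}. The point masses at representatives of the cosets $Q^+q$ form
a basis of $R$ as a left $R^+$-module. So Lemma \ref{lemma:index} applies.

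Order $\NN^m$ lexicographically: $\beta<\alpha$ if the first nonzero entry of
$\alpha-\beta$ is positive. We write $Y^\alpha$ for the ordered monomials, and
$\chi^\alpha=\prod\chi_i^{\alpha_i}$. In a formula whose first term involves
$Y^\alpha$, `lower terms' will mean terms involving only monomials $Y^\beta$ with
$\beta<\alpha$.

\begin{lemma}\label{lemma:lower}
For all $\alpha,\beta\in\NN^m$ and $q\in Q^+$,
\begin{align*}
 Y^\beta Y^\alpha&=Y^{\alpha+\beta}+\mbox{lower terms},\\
 \rho(q)Y^\alpha&=\chi^\alpha(q)Y^\alpha+\mbox{lower terms}.
\end{align*}
\end{lemma}
{\bf Proof.}
We claim that a word in which each letter $Y_i$ occurs $\gamma_i$ times equals
$Y^\gamma$ plus lower terms. The bracket $[Y_i,Y_j]$ has degree $d_i+d_j$, so it is
a combination of the $Y_l$ with $l>\max(i,j)$. Interchanging two adjacent letters
therefore produces shorter words whose exponents are smaller than $\gamma$. The claim
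follows by induction on the length of the word, and it gives the first formula.

For the second, expand $\prod(\rho(q)Y_i)^{\alpha_i}$ by Lemma \ref{lemma:flag}.
Replacing a letter $Y_i$ by $Y_l$ with $l>i$ makes the exponent smaller. Now apply
the claim to each word.
\QED

\vskip 6pt

Let $L=\bigoplus L_j$ be a graded left ideal of $B$. Since $B_0=R$, each $L_j$ is a
left $R$-module. Define the space of {\em leading coefficients} at $\alpha$ by
\[ C_\alpha(L)=\{r\in R\,:\,L_{|\alpha|}\ \mbox{contains an element}\
   Y^\alpha r+\mbox{lower terms}\}. \]

\begin{proposition}\label{prop:leading}
Each $C_\alpha(L)$ is a left $R^+$-submodule of $R$. The ranks
\[ \ell(\alpha)=\rk_{R^+}C_\alpha(L)\in\{0,1,\ldots,h\} \]
have the following properties.
\begin{enumerate}
\item $\ell(\alpha+\beta)\ge\ell(\alpha)$ for all $\alpha,\beta\in\NN^m$.
\item If $L\ne0$, then $\ell$ is not identically zero.
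\item $\sum_{|\alpha|=j}\ell(\alpha)=h\cdot\rk_RL_j$ for every $j$.
\end{enumerate}
\end{proposition}
{\bf Proof.}
Because $\chi^\alpha$ is a character, multiplication by the function $\chi^\alpha$ is
an automorphism of the convolution algebra $R^+$. By Lemma \ref{lemma:lower} and the
definition of the product in $B$,
\begin{equation}\label{eq:action}
 r'\cdot(Y^\alpha r)=Y^\alpha\bigl((\chi^\alpha r')\ast r\bigr)+\mbox{lower terms},
 \qquad r'\in R^+,\ r\in R .
\end{equation}
Hence $C_\alpha(L)$ is an $R^+$-submodule of $R$, and its rank is at most $h$.

Left multiplication by $Y^\beta\delta_e$ takes $Y^\alpha r+\mbox{lower terms}$ to
$Y^{\alpha+\beta}r+\mbox{lower terms}$, since the lexicographic order is compatible
with addition. So $C_\alpha(L)\subseteq C_{\alpha+\beta}(L)$, which proves the first
property.

If $L\ne0$, then some $C_\alpha(L)$ is nonzero. It is a submodule of a free
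$R^+$-module, so its rank is positive. This proves the second property.

For $|\alpha|=j$, consider the elements of $L_j$ that involve only monomials
$Y^\beta$ with $\beta\le\alpha$. By (\ref{eq:action}) these subspaces form a finite
filtration of $L_j$ by $R^+$-submodules. Its successive quotients are the modules
$C_\alpha(L)$, twisted by the automorphisms $\chi^\alpha$. Therefore
\[ \rk_{R^+}L_j=\sum_{|\alpha|=j}\ell(\alpha), \]
and Lemma \ref{lemma:index} gives the third property.
\QED

\section{Proof of the main theorem, integrality}\label{sec:proof}

For a graded left ideal $L$ of $B$ we define the formal power series
\[ P_L(t)=\prod_{i=1}^m(1-t^{d_i})\cdot\sum_{j\ge0}(\rk_RL_j)\,t^j . \]
Its coefficients are integers, because they are computed from ranks over the domain
$R$. To see that it is a polynomial we use the smaller ring $R^+$. The value $P_L(1)$
is the multiplicity mentioned in the introduction.

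\begin{theorem}\label{thm:mult}
Assume {\rm (H)}. For every nonzero graded left ideal $L$ of $B$, the series $P_L$ is
a polynomial, and $P_L(1)=1$.
\end{theorem}
{\bf Proof.}
Let $\ell$ be the function of Proposition \ref{prop:leading}, and let $p$ be its
maximum, so that $1\le p\le h$. For $1\le k\le p$ the set
\[ S_k=\{\alpha\in\NN^m\,:\,\ell(\alpha)\ge k\} \]
is nonempty, and $S_k+\NN^m\subseteq S_k$. By Dickson's lemma it is a finite union of
translated orthants $\alpha^{(1)}+\NN^m,\ldots,\alpha^{(n)}+\NN^m$. For a nonempty set
$J\subseteq\{1,\ldots,n\}$, let $\alpha^J$ be the coordinatewise maximum of the
$\alpha^{(i)}$ with $i\in J$. Inclusion and exclusion gives
\[ \prod_{i=1}^m(1-t^{d_i})\sum_{\alpha\in S_k}t^{|\alpha|}
   =\sum_{J\ne\emptyset}(-1)^{\#J+1}\,t^{|\alpha^J|} . \]
The right side is a polynomial $P_k(t)$, and $P_k(1)=1$.

The function $\ell$ is the sum of the characteristic functions of $S_1,\ldots,S_p$. So
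the third property in Proposition \ref{prop:leading} says that
\[ P_L=\frac1h\,(P_1+\cdots+P_p). \]
Thus $P_L$ is a polynomial, and $P_L(1)=p/h$ lies in the interval $(0,1]$. But $P_L$
has integer coefficients. Hence $P_L(1)=1$.
\QED

\begin{proposition}\label{prop:domain}
Assume {\rm (H)}. Then $B$ is a left Ore domain, and $\EE(G)$ embeds in a division
ring.
\end{proposition}
{\bf Proof.}
Suppose that $b'b=0$ with $b,b'\ne0$. Passing to the components of highest degree, we
may assume that $b'$ and $b$ are homogeneous, say $b\in B_k$. Then
\[ L=\{y\in B\,:\,yb=0\},\qquad L'=Bb \]
are nonzero graded left ideals. Right multiplication by $b$ gives exact sequences of
left $R$-modules
\[ 0\to L_j\to B_j\to L'_{j+k}\to0 , \]
and $L'_j=0$ for $j<k$. By additivity of the rank,
\[ P_B(t)=P_L(t)+t^{-k}P_{L'}(t). \]
At $t=1$, Theorem \ref{thm:mult} turns this into $1=1+1$. So $B$ is a domain. By
Proposition \ref{prop:symbol}, so is $\EE(G)$.

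Next let $g(j)=\rk_R(B_0\oplus\cdots\oplus B_j)$. Proposition \ref{prop:leading}, with
$L=B$, shows that $\rk_RB_j=\dim U_j$. So $g$ is positive and grows at most
polynomially. If two nonzero elements $b,b'$ of degree at most $k$ satisfied
$Bb\cap Bb'=0$, we would have $g(j+k)\ge2g(j)$ for all $j$, which is impossible. Hence
$B$ is left Ore.

Finally we use a theorem of Cohn [Co]: if a ring has a multiplicative filtration
$F^0\supseteq F^1\supseteq\cdots$ with zero intersection, where $F^0$ is the whole
ring, and the associated graded ring is a left (or right) Ore domain, then the ring
embeds in a division ring. By Proposition \ref{prop:symbol} this applies to $\EE(G)$.
\QED

\vskip 6pt
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $N=[G_0,G_0]$ and $V=G_0/N$, as in Proposition \ref{prop:structure}. We apply
Proposition \ref{prop:domain} to the two extensions
\[ 1\to V\to G/N\to\Gamma\to1,\qquad 1\to N\to G\to G/N\to1 . \]
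In both, the kernel is simply connected and nilpotent.

In the first extension the quotient is the discrete amenable group $\Gamma$, and
$\EE(\Gamma)=\CC[\Gamma]$ is a domain by hypothesis. So (H) holds, and $\EE(G/N)$ is a
domain.

In the second extension the quotient $G/N$ has identity component $V$ and group of
components $\Gamma$, and we have just shown that $\EE(G/N)$ is a domain. So (H) holds
again, and $\EE(G)$ embeds in a division ring.
\QED

\section*{References}

\begin{description}

\item[{\rm [AK]}] L.\ Auslander and M.\ Kuranishi,
{\sl On the holonomy group of locally Euclidean spaces},
Ann.\ of Math.\ 65 (1957), 411--415.

\item[{\rm [Co]}] P.\ M.\ Cohn,
{\sl On the embedding of rings in skew fields},
Proc.\ London Math.\ Soc.\ (3) 11 (1961), 511--530.

\item[{\rm [FS]}] D.\ R.\ Farkas and R.\ L.\ Snider,
{\sl $K_0$ and Noetherian group rings},
J.\ Algebra 42 (1976), 192--198.

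\item[{\rm [Ga]}] \L.\ Garncarek,
{\sl The problem of zero divisors in convolution algebras of supersolvable Lie groups},
J.\ Lie Theory 23 (2013).

\item[{\rm [Ho]}] G.\ Hochschild,
{\sl The Structure of Lie Groups},
Holden-Day, 1965.

\item[{\rm [Je]}] S.\ A.\ Jennings,
{\sl The group ring of a class of infinite nilpotent groups},
Canad.\ J.\ Math.\ 7 (1955), 169--187.

\item[{\rm [KLM]}] P.\ H.\ Kropholler, P.\ A.\ Linnell and J.\ A.\ Moody,
{\sl Applications of a new $K$-theoretic theorem to soluble group rings},
Proc.\ Amer.\ Math.\ Soc.\ 104 (1988), 675--684.

\item[{\rm [MZ]}] D.\ Montgomery and L.\ Zippin,
{\sl Topological Transformation Groups},
Interscience, 1955.

\item[{\rm [Pa]}] A.\ L.\ T.\ Paterson,
{\sl Amenability},
Mathematical Surveys and Monographs 29, AMS, 1988.

\item[{\rm [Pr]}] S.\ D.\ Promislow,
{\sl A simple example of a torsion-free, non unique product group},
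Bull.\ London Math.\ Soc.\ 20 (1988), 302--304.

\item[{\rm [Qu]}] D.\ Quillen,
{\sl On the associated graded ring of a group ring},
J.\ Algebra 10 (1968), 411--418.

\item[{\rm [Ta]}] D.\ Tamari,
{\sl A refined classification of semi-groups leading to generalised polynomial rings
with a generalized degree concept},
Proceedings of the International Congress of Mathematicians, Amsterdam, 1954.

\item[{\rm [Ti]}] J.\ Tits,
{\sl Free subgroups in linear groups},
J.\ Algebra 20 (1972), 250--270.

\item[{\rm [We]}] B.\ Weiss,
{\sl Titchmarsh's convolution theorem on groups},
Proc.\ Amer.\ Math.\ Soc.\ 19 (1968), 75--79.

\end{description}

\end{document}
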